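# The homotopy type of complexes of separating curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga proved that the complex of separating curves on a closed surface of genus $g$, which has dimension $2g-4$, is $(g-3)$-connected. We prove that it is homotopy equivalent to an infinite wedge of $(g-2)$-spheres. More generally, we determine the homotopy type of the separating curve complex of every surface with a partition of its punctures. This gives the optimal connectivity in all cases and answers questions of Looijenga and Minahan.

## 1. Introduction

A *partitioned surface* $\Sigma=(S,P)$ consists of a surface $S=\bar S\setminus N$ with $\chi(S)<0$ and a partition $P$ of $N$. Here $\bar S$ is closed, connected and oriented of genus $g$, and $N$ is a finite, possibly empty, set of punctures.

A *curve* is an isotopy class of embedded circles in $S$ that do not bound a disc with at most one puncture. The curve complex $\mathcal C(S)$ is the flag complex whose simplices are the sets of pairwise disjoint curves. A curve is *$P$-separating* if it cuts $S$ into two components and each part of $P$ lies on one side. Let $\mathcal C(\Sigma)\subset \mathcal C(S)$ be the full subcomplex on these curves. If $N$ is empty or $P$ is discrete, this is the complex $\mathcal C_{\rm sep}(S)$ of all separating curves.

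Throughout, $s$ is the number of parts of $P$ with at least two elements, $t$ is the number of singleton parts, and $r=s+t$.

### Previous results

For a closed surface $S_g$, Farb and Ivanov [FI] announced that $\mathcal C_{\rm sep}(S_g)$ is connected for $g\ge3$. Putman [P] proved that it is simply connected for $g\ge 4$. To my knowledge, the best general bounds are those of Looijenga [L, Theorems 1.1 and 1.5]:

* if $|N|\le1$, then $\mathcal C_{\rm sep}(S)$ is $(g-3)$-connected;
* if $g>0$ and $|N|\ge2$, then $\mathcal C(\Sigma)$ is $(g-2)$-connected.

Van der Kallen and Looijenga [KL] showed that the quotient of $\mathcal C_{\rm sep}(S_g)$ by the Torelli group is homotopy equivalent to a wedge of $(g-2)$-spheres. For $\mathcal C_{\rm sep}(S_g)$ itself, [L, Remark 1.2] leaves open both the sharpness of the bound and whether the complex is a wedge of spheres. If $g=s=0$, then $\mathcal C(\Sigma)$ is the whole curve complex, whose homotopy type was found by Harer [H].

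Looijenga also asked whether $\mathcal C(\Sigma)$ is $(g+r+s-4)$-connected for $g>0$, and $(r+s-5)$-connected for $g=0$. Minahan [M, Question 2] repeats the first question.

Suppose that $P=\{B_+,B_-\}$ with $|B_\pm|\ge2$. Minahan proves that the full subcomplex $\mathcal C_{\rm split}(\Sigma)$ of curves separating $B_+$ from $B_-$ is $(g-1)$-acyclic. With a view to improving Looijenga's bound, he asks whether $H_k(\mathcal C(\Sigma),\mathcal C_{\rm split}(\Sigma))=0$ for $k\le g-1$ [M, Question 1].

### New results

**Theorem A.** *For a partitioned surface $\Sigma$, put*
$$
d=d(\Sigma)=\begin{cases} g+r-2 & \text{if } t=0,\\ g+r-3 & \text{if } t>0 \text{ and } g+s>0,\\ r-4 & \text{if } g=s=0.\end{cases}
$$
*If $d=-1$, then $\mathcal C(\Sigma)$ is empty. Otherwise $\mathcal C(\Sigma)$ is homotopy equivalent to a wedge of countably infinitely many $d$-spheres. In particular, writing $S_{g,n}$ for the surface with $n$ punctures,*
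$$
\mathcal C_{\rm sep}(S_g)\simeq\bigvee_\infty \mathbb S^{g-2}\quad(g\ge2),\qquad
\mathcal C_{\rm sep}(S_{g,n})\simeq\bigvee_\infty \mathbb S^{g+n-3}\quad(g,n\ge1,\ g+n\ge3).
$$

Thus Looijenga's first bound is sharp, and all the homology above degree $g-2$ vanishes. His second bound improves by $r-1$ if $t=0$ and by $r-2$ if $t>0$, and the new bound is optimal.

The vanishing passes to every full subcomplex.

**Theorem B.** *Let $K$ be a full subcomplex of $\mathcal C(\Sigma)$ and $M$ an abelian group. Then $\tilde H_i(K;M)=0$ for $i>d$. If $t=0$, for instance if $S$ is closed, then $\tilde H_d(K;M)\to\tilde H_d(\mathcal C(\Sigma);M)$ is injective.*

**Corollary C.**

1. *For $g>0$, the complex $\mathcal C(\Sigma)$ is $(g+r+s-4)$-connected if and only if $s=0$ or $(s,t)=(1,0)$.*
2. *For $g=0$, it is $(r+s-5)$-connected if and only if $s\le1$ or $(s,t)=(2,0)$.*
3. *If $P=\{B_+,B_-\}$ with $|B_\pm|\ge 2$, then $H_k(\mathcal C(\Sigma),\mathcal C_{\rm split}(\Sigma))=0$ for $k\le g-1$.*

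So both of Looijenga's questions have a negative answer in general, and Minahan's has a positive one.

We also obtain a consequence for moduli spaces. Let $g\geq2$, let $\mathcal M_g^c$ be the moduli space of curves of compact type, and let $\Delta^c_g$ be its locus of singular curves. Let $\Gamma$ be a torsion-free subgroup of the mapping class group ${\rm Mod}_g$ that contains a positive power of every separating Dehn twist. It defines a cover $(\mathcal M^c_\Gamma,\Delta^c_\Gamma)$ of this pair, which is $(g-2)$-connected by [L, Corollary 1.3]. Put
$${\rm St}^{\rm sep}_g=\tilde H_{g-2}(\mathcal C_{\rm sep}(S_g);\mathbb Z).$$

**Theorem D.** *For all $k$,*
$$H_k(\mathcal M^c_\Gamma,\Delta^c_\Gamma;\mathbb Z)\cong H_{k-g+1}(\Gamma;{\rm St}^{\rm sep}_g).$$
*If $\Gamma$ acts trivially on $H_1(S_g;\mathbb Z/\ell)$ for some $\ell\ge2$, then for $k=g-1$ this group has rank at least $(\ell^2-1)^{g-1}$. In particular, Looijenga's corollary is sharp for every level $\ell\ge3$, and the rank is infinite for the Torelli group.*

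### Method and credit

We use two results on curve complexes: Harer's connectivity theorem and the Kent–Leininger–Schleimer description of the map that fills in a puncture. Both are stated where they are used. The connectivity estimates use Looijenga's two filtrations, with a stronger induction hypothesis.

The main new step concerns the links. If $t=0$, the link of every nonempty simplex of $\mathcal C(\Sigma)$ has its reduced homology in degrees below $d$. We show that this forces both the vanishing above degree $d$ and the nontriviality of explicit $d$-spheres. The combinatorial tool is a version for infinite complexes of the link criterion for Leray complexes in Kalai–Meshulam [KM, Proposition 3.1].

## 2. Three lemmas on simplicial complexes

All complexes are countable and finite-dimensional. We use the convention $\tilde H_{-1}(\emptyset;M)=M$.

**Lemma 2.1.** *Let $L$ be a simplicial complex and $m\ge0$. Suppose that $\tilde H_i({\rm Lk}\,\sigma;M)=0$ for every nonempty simplex $\sigma$, every $i\ge m$ and every abelian group $M$. Then:*

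*(a) $\tilde H_i(K;M)\to\tilde H_i(L;M)$ is injective for every full subcomplex $K$ and every $i\ge m$;*

*(b) $\tilde H_i(L;M)=0$ for $i>m$;*

*(c) $\tilde H_m(L;\mathbb Z)$ is free abelian.*

*Proof.* We induct on $\dim L$, the empty complex being trivial. Let $v$ be a vertex. The complex ${\rm Lk}\,v$ has smaller dimension. It satisfies the hypothesis, since the link of $\tau$ in ${\rm Lk}\,v$ is ${\rm Lk}(\tau\cup\{v\})$. By (a) for ${\rm Lk}\,v$ and the hypothesis for $\sigma=\{v\}$,
$$
\tilde H_i(F;M)=0\quad\text{for all } i\ge m \text{ and all full subcomplexes } F\subset{\rm Lk}\,v. \tag{1}
$$

Let $K\subset L$ be full, and list the vertices outside $K$ as $v_1,v_2,\dots$. Let $K_j$ be the full subcomplex spanned by $K$ and $v_1,\dots,v_j$. Then $K_j$ is obtained from $K_{j-1}$ by attaching the cone $v_j*F_j$, where $F_j={\rm Lk}\,v_j\cap K_{j-1}$ is full in ${\rm Lk}\,v_j$. So there is an exact sequence
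$$
\tilde H_i(F_j;M)\to\tilde H_i(K_{j-1};M)\to\tilde H_i(K_j;M)\to\tilde H_{i-1}(F_j;M). \tag{2}
$$
By (1), the middle map is injective for $i\ge m$ and bijective for $i>m$. Passing to the direct limit gives (a). Taking $K=\emptyset$ gives (b).

For (c), take $K=\emptyset$ again, so that each $F_j$ is finite. By (1), $\tilde H_m(F_j;\mathbb Z/p)=0$ for every prime $p$. By universal coefficients, the finitely generated group $\tilde H_{m-1}(F_j;\mathbb Z)$ has no torsion, so it is free. By (2), each map $\tilde H_m(K_{j-1};\mathbb Z)\to\tilde H_m(K_j;\mathbb Z)$ is injective with free cokernel. The direct limit is isomorphic to the direct sum of these cokernels, and so is free. ∎

**Lemma 2.2.** *If every vertex link of $L$ is a forest, then $L$ is homotopy equivalent to a graph.*

*Proof.* Define $K_j$ and $F_j$ as above, starting from $K=\emptyset$. Let $R_j$ consist of one vertex from each component of the forest $F_j$. Then $F_j\cup(v_j*R_j)$ is a tree, so it is a deformation retract of the cone $v_j*F_j$. Hence $K_j$ deformation retracts to $K_{j-1}\cup(v_j*R_j)$.

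By induction, $K_j$ deformation retracts to the graph $\bigcup_{i\le j}v_i*R_i$. Passing to the union, the inclusion $\bigcup_i v_i*R_i\subset L$ is a weak equivalence, and hence a homotopy equivalence. ∎

The last lemma is the standard argument used in [L, §2].

**Lemma 2.3.** *Let $K\subset L$ be a full subcomplex and $q\ge0$. Suppose that $L$ is $q$-connected. Suppose also that $\partial\sigma*({\rm Lk}\,\sigma\cap K)$ is $q$-connected for every nonempty simplex $\sigma$ with no vertex in $K$. Then $K$ is $q$-connected.*

*Proof.* Let $L_k$ consist of the simplices with at most $k$ vertices outside $K$, so that $L_0=K$. We obtain $L_k$ from $L_{k-1}$ by attaching the contractible complexes $\sigma*({\rm Lk}\,\sigma\cap K)$ along $\partial\sigma*({\rm Lk}\,\sigma\cap K)$. Here $\sigma$ runs over the simplices with $k$ vertices, none of them in $K$. Up to homotopy, this attaches cells of dimension at least $q+2$. So $\pi_i(K)\to\pi_i(L)$ is bijective for $i\le q$. ∎

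## 3. Cutting and filling

Say that a complex has *height* $0$ if it is empty. Say that it has *height* $c\ge1$ if it is homotopy equivalent to a wedge of countably infinitely many $(c-1)$-spheres. Heights add under joins. If $G$ has height $c$ and $\sigma$ is a simplex with $k\geq1$ vertices, then $\partial\sigma*G$ is $(k+c-3)$-connected.

Put $e=g+s$ and
$$
c(\Sigma)=d(\Sigma)+1=\begin{cases} e-1& \text{if } t=0,\\ e+t-2&\text{if } t\ge1,\ e\ge1,\\ t-3&\text{if } e=0.\end{cases}
$$
Since $\chi(S)<0$, the equality $e=0$ forces $t\ge3$. Theorem A says that $\mathcal C(\Sigma)$ has height $c(\Sigma)$.

We will use the standard fact that every curve has an infinite orbit under the mapping classes that fix all punctures. To see this, apply powers of the Dehn twist about a curve that crosses it.

### Cutting along a multicurve

Let $\sigma$ be a nonempty simplex of $\mathcal C(S)$, not necessarily of $\mathcal C(\Sigma)$. Put
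$$G_\sigma={\rm Lk}_{\mathcal C(S)}(\sigma)\cap\mathcal C(\Sigma).$$
This is a full subcomplex of $\mathcal C(\Sigma)$, because $\mathcal C(S)$ is flag.

Let $\hat S$ be obtained from $\bar S$ by identifying each part of $P$ to a point. A curve is $P$-separating exactly when it separates $\hat S$. Regard each component $S_i$ of $S\setminus\sigma$ as a punctured surface. Declare two of its ends equivalent if they abut the same component of $\hat S\setminus S_i$. This defines a partitioned surface $\Sigma_i=(S_i,P_i)$, with invariants $g_i,s_i,t_i,e_i$.

**Lemma 3.1.** *The complex $G_\sigma$ is the join of the complexes $\mathcal C(\Sigma_i)$.*

*Proof.* The link of $\sigma$ in $\mathcal C(S)$ is the join of the $\mathcal C(S_i)$. A curve in $S_i$ separates $\hat S$ if and only if it separates $S_i$ and no component of $\hat S\setminus S_i$ abuts both sides. This says that the curve is $P_i$-separating. ∎

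We need three instances of this construction. In each, $k$ is the number of curves in $\sigma$.

**(I) The simplex $\sigma$ lies in $\mathcal C(\Sigma)$.** Then $G_\sigma$ is the link of $\sigma$ in $\mathcal C(\Sigma)$. The dual graph of $\sigma$ is a tree with $k+1$ vertices, and each part of $P$ lies in a single piece. The partition $P_i$ consists of the parts of $P$ in $S_i$, together with one singleton for each adjacent curve of $\sigma$.

Thus $t_i\ge1$, $\sum t_i=t+2k$ and $\sum e_i=e$. If $z$ is the number of pieces with $e_i=0$, then
$$
\sum_i c(\Sigma_i)=\sum_i(e_i+t_i-2)-z=e+t-2-z. \tag{3}
$$
This is at most $c(\Sigma)$ in all cases, since $z=k+1$ when $e=0$. If $t=0$, it is at most $c(\Sigma)-1$.

**(II) The curves of $\sigma$ split one puncture off a part.** Suppose that $t=0$, and fix $B\in P$ and $x\in B$. Let $\tilde\Sigma=(S,\tilde P)$, where $\tilde P$ replaces $B$ by $\{x\}$ and $B\setminus\{x\}$. Let $\sigma$ be a simplex of $\mathcal C(\tilde\Sigma)$ with no vertex in $\mathcal C(\Sigma)$.

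Every curve of $\sigma$ separates $x$ from $B\setminus\{x\}$. So the dual tree is a path $S_0,\dots,S_k$, with $x$ in $S_0$ and $B\setminus\{x\}$ in $S_k$. In $\hat S$ the point $B$ closes this path into a cycle. Hence $P_i$ consists of the parts of $P$ other than $B$ that lie in $S_i$, together with one part containing all remaining ends of $S_i$. This last part has at least two elements.

Therefore every $t_i$ is $0$, and
$$
\sum_i c(\Sigma_i)=\sum_i(e_i-1)=g+s-1=c(\Sigma). \tag{4}
$$

**(III) The surface is closed and all curves of $\sigma$ are nonseparating.** A singleton in $P_i$ would correspond to a separating curve of $\sigma$. So $t_i=0$ and $s_i\ge1$, which gives $c(\Sigma_i)\ge g_i$. If there are $V$ pieces, then $g=\sum g_i+k-V+1$. Hence
$$
k+\sum_i c(\Sigma_i)\ \ge\ g+V-1\ \ge\ g. \tag{5}
$$

### Filling in a puncture

Let $x\in N$ and $S'=S\cup\{x\}$, and suppose that $\chi(S')<0$. A curve of $S$ becomes inessential in $S'$ exactly when it bounds a disc whose punctures are $x$ and one other puncture. Let $\widehat{\mathcal C}\subset\mathcal C(S)$ be the full subcomplex on the remaining curves. Filling in $x$ defines a simplicial map $f:\widehat{\mathcal C}\to\mathcal C(S')$.

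**Theorem (Kent–Leininger–Schleimer [KLS, §§1 and 7]).** *The fibre of $f$ over an interior point of any simplex of $\mathcal C(S')$ is a tree.*

They exclude the case where $S'$ is a thrice-punctured sphere. In that case both complexes are empty.

The next lemma is the analogue of Harer's description of the curve complex of a punctured surface. Compare [BBP, Theorem B] and [L, Corollary 2.4].

**Lemma 3.2.** *Suppose that $\{x\}\in P$ and $\chi(S')<0$. Put $P'=P\setminus\{\{x\}\}$ and $\Sigma'=(S',P')$. Then*
$$\mathcal C(\Sigma)\simeq A*\mathcal C(\Sigma'),$$
*where $A$ is empty if $t=1$, and is a countably infinite discrete set if $t\ge2$.*

*Proof.* Let $X=\mathcal C(\Sigma)\cap\widehat{\mathcal C}$. Since $\{x\}$ is a part, a vertex of $\widehat{\mathcal C}$ is $P$-separating if and only if its image is $P'$-separating. So $X=f^{-1}(\mathcal C(\Sigma'))$.

Fix a simplex $\tau$ of $\mathcal C(\Sigma')$, and consider the poset of simplices $\rho$ of $X$ with $f(\rho)\supseteq\tau$. The map $\rho\mapsto\{v\in\rho: f(v)\in\tau\}$ deformation retracts it onto the poset of those with $f(\rho)=\tau$. The latter is the poset of cells of the fibre over the barycentre of $\tau$, which is a tree. By Quillen's fibre lemma [Q, Proposition 1.6], $f:X\to\mathcal C(\Sigma')$ is a homotopy equivalence.

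Let $A$ be the set of vertices of $\mathcal C(\Sigma)$ outside $X$. These are the curves bounding a disc whose punctures are $x$ and $y$, for some other singleton part $\{y\}$. So $A$ is empty if $t=1$. If $t\ge2$, it is nonempty and invariant under Dehn twists, and hence infinite.

Let $a\in A$ bound the closed disc $D\ni x,y$. The inclusion $S\setminus D\subset S'$ is isotopic to a homeomorphism. So the link of $a$ in $\mathcal C(\Sigma)$ lies in $X$, and $f$ maps it isomorphically onto $\mathcal C(\Sigma')$. In particular, no two elements of $A$ are adjacent, and the inclusion ${\rm Lk}\,a\subset X$ is a homotopy equivalence.

It follows that $X\cup(a*{\rm Lk}\,a)$ is contractible, and hence a deformation retract of $a*X$. These deformation retractions fix $X$, so together they retract $A*X$ onto $\mathcal C(\Sigma)$. Finally, $A*X\simeq A*\mathcal C(\Sigma')$. ∎

## 4. Proofs of Theorems A and B

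### Proof of Theorem A

We induct on $|\chi(S)|$. For a fixed value of $\chi(S)$, we treat first the surfaces with $t\ge1$, then those with $t=0$ and $N\ne\emptyset$, and last the closed surface. Write $c=c(\Sigma)$.

**Step 1: the case $t\ge1$.** If $S$ is a thrice-punctured sphere or a once-punctured torus, then $\mathcal C(\Sigma)$ is empty and $c=0$. Otherwise Lemma 3.2 applies. We have $c=c(\Sigma')$ if $t=1$, and $c=c(\Sigma')+1$ if $t\ge2$. The theorem for $\Sigma'$ therefore gives the theorem for $\Sigma$.

From now on $t=0$, so $c=e-1$.

**Step 2: the case $e\le2$.** In situation (I), $t_i$ is now the valence of the corresponding vertex of the dual tree. Since $e_i=0$ forces $t_i\ge3$,
$$
\text{the dual tree of a simplex of }\mathcal C(\Sigma)\text{ has at most } e \text{ vertices of valence}\le2. \tag{6}
$$
So $\mathcal C(\Sigma)$ is empty if $e=1$, and it has no edges if $e=2$.

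If $e=2$, there is a vertex: choose a curve with one handle or one part of $P$ on each side. Its orbit is infinite, so $\mathcal C(\Sigma)$ has height $1$.

From now on $e\ge3$, so $d=c-1\ge1$.

**Step 3: $\mathcal C(\Sigma)$ is $(d-1)$-connected.** Suppose first that $N\neq\emptyset$, and form $\tilde\Sigma$ as in (II). Its invariants $(\tilde e,\tilde t)$ are $(e,1)$ if $|B|\ge3$, and $(e-1,2)$ if $|B|=2$. In both cases $c(\tilde\Sigma)=c$. By Step 1, $\mathcal C(\tilde\Sigma)$ is $(c-2)$-connected.

Let $\sigma$ be a nonempty simplex of $\mathcal C(\tilde\Sigma)$ with no vertex in $\mathcal C(\Sigma)$. Its pieces have smaller $|\chi|$. By induction, Lemma 3.1 and (4), the complex $G_\sigma$ has height $c$. So $\partial\sigma*G_\sigma$ is $(c-2)$-connected. Lemma 2.3, applied to $\mathcal C(\Sigma)\subset\mathcal C(\tilde\Sigma)$, gives the claim.

Now suppose that $S$ is closed. The claim is then [L, Theorem 1.1], and we recall the argument. By Harer [H], $\mathcal C(S)$ is $(2g-3)$-connected. The pieces in (III) have punctures and satisfy $|\chi(S_i)|\le|\chi(S)|$, so they come earlier in the induction. By Lemma 3.1 and (5), $\partial\sigma*G_\sigma$ is $(g-3)$-connected. Apply Lemma 2.3 to $\mathcal C(\Sigma)\subset\mathcal C(S)$.

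**Step 4: $\mathcal C(\Sigma)$ is a wedge of $d$-spheres.** Let $\sigma$ be any nonempty simplex of $\mathcal C(\Sigma)$. Its pieces have smaller $|\chi|$. By induction, Lemma 3.1 and (3), its link has height at most $c-1=d$. The reduced homology of the link therefore vanishes in degrees $\ge d$, with any coefficients.

Thus Lemma 2.1 applies with $m=d$. It shows that $\mathcal C(\Sigma)$ has no homology above degree $d$, that $H_d(\mathcal C(\Sigma);\mathbb Z)$ is free, and that
$$
\tilde H_d(K;\mathbb Z)\to\tilde H_d(\mathcal C(\Sigma);\mathbb Z)\ \text{ is injective for every full subcomplex }K. \tag{7}
$$

Suppose that $d\ge2$. By Step 3 and the Hurewicz theorem, a basis of $H_d(\mathcal C(\Sigma);\mathbb Z)$ is realized by a map from a wedge of $d$-spheres. This map is a homology isomorphism between simply connected complexes, so it is a homotopy equivalence.

Suppose that $d=1$, so that $e=3$. A tree with at least one edge has at least two more leaves than it has vertices of valence $\ge3$. By (6), a dual tree therefore has at most four vertices, so $\dim\mathcal C(\Sigma)\le2$. The vertex links are thus graphs with $H_1=0$, that is, forests. By Lemma 2.2 and Step 3, $\mathcal C(\Sigma)$ is homotopy equivalent to a connected graph, and hence to a wedge of circles.

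**Step 5: there are infinitely many spheres.** By (7), it suffices to find a full subcomplex of height $c$.

Suppose that $N\ne\emptyset$, and choose $x\in B\in P$. The handles of $S$ and the parts other than $B$ number $e-1\ge2$ in total. So there is a $\tilde P$-separating curve $\alpha$ that separates $x$ from $B\setminus\{x\}$ and has at least one of them on each side. As in Step 3, $G_{\{\alpha\}}$ has height $c$.

Suppose that $S$ is closed. Let $\sigma$ consist of $g-1$ nonseparating curves that cut $S$ into $g-1$ two-holed tori arranged in a cycle. Each piece has $(g_i,s_i,t_i)=(1,1,0)$. By Lemma 3.1 and Step 2, $G_\sigma$ is a join of $g-1$ infinite discrete sets. It therefore has height $g-1=c$. ∎

The last step gives explicit essential spheres. In each of the $g-1$ two-holed tori, choose two distinct curves that bound one-holed tori. The resulting $2g-2$ curves span a full subcomplex $\mathbb S^0*\dots*\mathbb S^0=\mathbb S^{g-2}$. By (7), it is nonzero in the homology of $\mathcal C_{\rm sep}(S_g)$.

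### Proof of Theorem B

We may assume that $\mathcal C(\Sigma)$ is nonempty, so that $d\ge0$. By Theorem A, Lemma 3.1 and (3), the link of every nonempty simplex has height at most $d+1$. Lemma 2.1(a) with $m=d+1$ shows that $\tilde H_i(K;M)$ injects into $\tilde H_i(\mathcal C(\Sigma);M)$ for $i>d$. The latter group is zero by Theorem A.

If $t=0$, the links have height at most $d$. Lemma 2.1(a) with $m=d$ then gives the injectivity in degree $d$. ∎

### Proof of Corollary C

By Theorem A, $\mathcal C(\Sigma)$ is $q$-connected exactly when $q\le d-1$. As usual, the condition is vacuous for $q\le-2$.

For $g>0$, the inequality $g+r+s-4\le d-1$ reads $s\le1$ if $t=0$, and $s\le0$ if $t>0$. This proves part 1.

For $g=0$, the inequality $r+s-5\le d-1$ holds if $s=0$. For $s>0$, it reads $s\le2$ if $t=0$, and $s\le1$ if $t>0$. This proves part 2.

In part 3 we have $d=g$, so $\mathcal C(\Sigma)$ is $(g-1)$-connected. By [M, §3], $\tilde H_k(\mathcal C_{\rm split}(\Sigma))=0$ for $k\le g-1$. The long exact sequence of the pair gives the result. ∎

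## 5. Proof of Theorem D

**The isomorphism.** We use the following facts from [L, §1]. Remove the nonseparating walls from the Harvey bordification of Teichmüller space. The result is a contractible manifold with corners $T$, on which ${\rm Mod}_g$ acts properly. The remaining walls cover $\partial T$, their nonempty intersections are contractible, and the nerve of this cover is $\mathcal C_{\rm sep}(S_g)$.

The map $\Gamma\backslash T\to\mathcal M^c_\Gamma$ is the real oriented blow-up along $\Delta^c_\Gamma$. It is proper, the preimage of $\Delta^c_\Gamma$ is $\Gamma\backslash\partial T$, and it is a homeomorphism elsewhere. Both pairs are triangulable and have the same quotient space, so
$$H_*(\mathcal M^c_\Gamma,\Delta^c_\Gamma)\cong H_*(\Gamma\backslash T,\Gamma\backslash\partial T).$$

By the nerve theorem, $H_q(T,\partial T)\cong\tilde H_{q-1}(\mathcal C_{\rm sep}(S_g))$ equivariantly. By Theorem A, this is ${\rm St}^{\rm sep}_g$ for $q=g-1$ and zero otherwise. Since $\Gamma$ is torsion-free, it acts freely on $T$. The spectral sequence
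$$H_p(\Gamma;H_q(T,\partial T))\Rightarrow H_{p+q}(\Gamma\backslash T,\Gamma\backslash\partial T)$$
has a single nonzero row, which gives the isomorphism.

**The rank.** We must bound from below the rank of the coinvariants $({\rm St}^{\rm sep}_g)_\Gamma$. We use a mod $\ell$ version of the poset of decompositions in [KL].

Put $H=H_1(S_g;\mathbb Z/\ell)$. A nonempty simplex $\sigma$ of $\mathcal C_{\rm sep}(S_g)$ gives an unordered direct sum decomposition $\phi(\sigma)$ of $H$. Its summands are the images of the first homology of the components of $S_g\setminus\sigma$ of positive genus. Let $\mathcal D$ be the set of decompositions obtained in this way, ordered by refinement.

Each decomposition has between $2$ and $g$ summands, and a proper refinement has more summands. So the order complex of $\mathcal D$ has dimension at most $g-2$. The map $\phi$ is order-preserving and $\Gamma$-invariant, so it induces
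$$\phi_*:({\rm St}^{\rm sep}_g)_\Gamma\to\tilde H_{g-2}(\mathcal D;\mathbb Z).$$

Cut $S_g$ into a cycle of two-holed tori $Y_1,\dots,Y_{g-1}$, as in Step 5. For $g=2$ this means cutting along one nonseparating curve. With suitable orientations, the cutting curves all have the same class $v\in H$. Choose curves $\alpha_i,\beta_i\subset Y_i$ meeting once, with classes $a_i,b_i$. Then $v,a_1,b_1,\dots,a_{g-1},b_{g-1}$ is part of a basis of $H$.

There is a curve $\alpha_i'\subset Y_i$, disjoint from $\alpha_i$, of class $a_i+v$. The product of Dehn twists $T_{\alpha_i'}T_{\alpha_i}^{-1}$ is supported in $Y_i$. It fixes $v$ and $a_i$, and it sends $b_i$ to $b_i\pm v$. The same construction works with the roles of $a_i$ and $b_i$ exchanged.

Apply products of these maps to a regular neighbourhood of $\alpha_i\cup\beta_i$. For each $(m,n)\in(\mathbb Z/\ell)^2$ we obtain a curve $\delta_{i,m,n}$ bounding a one-holed torus in $Y_i$ with homology
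$$U_{i,m,n}=\langle a_i+mv,\ b_i+nv\rangle .$$
These submodules are pairwise distinct, and none of them contains $v$.

Let $J\subset\mathcal C_{\rm sep}(S_g)$ be the join of the $g-1$ discrete sets $\{\delta_{i,m,n}\}_{m,n}$, each of size $\ell^2$. Then $\tilde H_{g-2}(J;\mathbb Z)$ is free of rank $(\ell^2-1)^{g-1}$.

For a simplex $\sigma$ of $J$, the decomposition $\phi(\sigma)$ consists of the modules $U_{i,m,n}$ of its vertices and one further summand, which contains $v$. So $\phi(\sigma)$ determines $\sigma$, and $\phi$ embeds the barycentric subdivision of $J$ in the order complex of $\mathcal D$. That complex has no simplices of dimension $g-1$, so the map
$$\tilde H_{g-2}(J;\mathbb Z)\to\tilde H_{g-2}(\mathcal D;\mathbb Z)$$
is injective. It factors through $({\rm St}^{\rm sep}_g)_\Gamma$, which therefore has rank at least $(\ell^2-1)^{g-1}$.

Finally, the level $\ell$ subgroups for $\ell\ge3$ and the Torelli group are torsion-free and contain all separating twists. The Torelli group acts trivially on $H_1(S_g;\mathbb Z/\ell)$ for every $\ell$, so for it the rank is infinite. ∎
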